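\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=ForestGreen]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\newtheorem*{structuralrestatement}{Theorem~\ref{thm:structural}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\EMPH#1{\emph{\textcolor{BrickRed}{#1}}}
\newcommand{\val}{\operatorname{Value}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\harm}{\operatorname{harm}}
\newcommand{\mim}{\operatorname{mim}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\csp}{\textsc{Max-2-CSP}\xspace}
\newcommand{\e}{\varepsilon}
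\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}

\newcommand{\mainstatement}{%
There is a randomized algorithm that takes an instance of \csp with alphabet size $k$, an upper bound $W$ on the harmonic width of its constraint graph, and $\e\in(0,1)$, runs in time $2^{\cO(k^{22}\e^{-5}W)}\,n^{\cO(1)}$, and outputs a labeling $\sigma$ with $\E[\val(\sigma)]\ge(1-\e)\opt$.}
\newcommand{\structuralstatement}{%
An $n$-vertex graph of rank-width $r$ and mim-width $w$ has harmonic width at most $\min\{2r,\ 2w(1+\ln n)\}$.}

\title{Constraint Satisfaction Problems Admit a PTAS on Bounded Mim-Width Graphs and an EPTAS on Bounded Rank-Width Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeHaan and Lee recently gave a polynomial-time approximation scheme (PTAS) for bounded-alphabet \csp on interval graphs and on graphs of bounded rank-width $r$, the latter running in time $n^{\cO(r\e^{-2})}$. We strengthen their theorems in both scope and running time, with the following randomized $(1-\e)$-approximations.
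\begin{enumerate}
\item An $n^{\cO(w\e^{-5})}$-time algorithm for graphs of mim-width at most $w$, which does not need a decomposition as input. Bounded mim-width covers both of the earlier classes, as well as permutation graphs, circular-arc graphs, and leaf powers. This PTAS appears to be new even for \textsc{Max-Cut} on permutation graphs.
\item A $2^{\cO(r\e^{-5})}n^{\cO(1)}$-time algorithm for graphs of rank-width at most $r$. Hence \csp has an efficient PTAS (EPTAS) on bounded rank-width graphs and on interval graphs.
\end{enumerate}
Both are instances of one algorithm, whose running time is single-exponential in a parameter that we call harmonic width. The algorithm also handles \textsc{Max-Bisection}.
\end{abstract}

\section{Introduction}

In \csp over the alphabet $[k]=\{0,\ldots,k-1\}$, where $k\ge2$, the input is a simple graph $G=(V,E)$ in which each edge $uv$ carries a constraint $f_{uv}:[k]^2\to\{0,1\}$ that is not identically zero. We look for a labeling $\sigma:V\to[k]$ that maximizes
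\[
\val(\sigma):=\sum_{uv\in E}f_{uv}(\sigma(u),\sigma(v)),
\]
and we denote the maximum by $\opt$. The case $k=2$ already contains \textsc{Max-Cut}, \textsc{Max-DiCut}, and \textsc{Max-2-SAT}. A uniformly random labeling shows that $\opt\ge|E|/k^2$.

A randomized \EMPH{polynomial-time approximation scheme} (PTAS) achieves expected value at least $(1-\e)\opt$ in polynomial time for each fixed $\e>0$. The scheme is \EMPH{efficient} (an EPTAS) if the degree of the polynomial does not depend on $\e$. DeHaan and Lee \cite{DL26} proved that \csp has a randomized PTAS when $G$ is an interval graph or has bounded rank-width. We obtain an EPTAS in both cases, and a PTAS under a much weaker assumption on $G$.

\paragraph{The mim-width of a graph.}
A graph has small rank-width \cite{OS06} if it can be split recursively along cuts of low rank. Mim-width, introduced by Vatshelle \cite{Vat12}, asks only that no cut contain a large induced matching. Such a matching is an identity submatrix, so mim-width is at most rank-width. Many classes of unbounded rank-width have bounded mim-width. Examples are interval, permutation, circular-arc, trapezoid, and convex bipartite graphs \cite{BV13}, leaf powers \cite{JKST19}, and graphs of twin-width at most two \cite{BC26}. Deciding whether the mim-width is at most a certain constant is NP-hard \cite{BBD25}, and algorithms for this parameter usually assume that a decomposition is supplied. Ours does not.

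\paragraph{The harmonic width of a graph.}
Our algorithm is governed by a third way of measuring a cut. Each vertex with a neighbor across the cut pays $1/d$, where $d$ is the least degree of such a neighbor, and the cost of the cut is the total payment. We call the resulting parameter \EMPH{harmonic width}. For example, a complete graph has harmonic width at most $2$. Section~\ref{sec:prelims} defines all three parameters formally.

\paragraph{Our results.}
In the next three theorems the alphabet size is any constant, and the exponent in $n^{\cO(1)}$ is absolute.

\begin{theorem}\label{thm:mim}
On graphs of mim-width at most $w$, \csp has a randomized PTAS with running time $n^{\cO(w\e^{-5})}$.
\end{theorem}

\begin{theorem}\label{thm:rank}
On graphs of rank-width at most $r$, \csp has a randomized EPTAS with running time $2^{\cO(r\e^{-5})}n^{\cO(1)}$.
\end{theorem}

\begin{theorem}\label{thm:interval}
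On interval graphs, \csp has a randomized EPTAS with running time $2^{\cO(\e^{-7}\log^2(2/\e))}n^{\cO(1)}$.
\end{theorem}

Theorems~\ref{thm:mim} and~\ref{thm:rank} are immediate from the following algorithmic and structural statements.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

\begin{theorem}\label{thm:structural}
\structuralstatement
\end{theorem}

For Theorem~\ref{thm:interval} we use the edge-deletion theorem of \cite{DL26,AA26}, with the bound of Ahmadzadeh and Alimi \cite{AA26}: given an interval graph and $\e'\in(0,1)$, one can delete at most $\e'|E|$ edges, in time polynomial in $n$ and $1/\e'$, so that the clique-width, and therefore the rank-width, becomes $\cO(\e'^{-2}\log^2(2/\e'))$. With $\e'=\e/(2k^2)$ the deletion lowers the optimum by at most $\e\opt/2$. We then apply Theorem~\ref{thm:rank} with accuracy $\e/2$.

Theorem~\ref{thm:mim} cannot be reduced to bounded rank-width in this way. In Section~\ref{sec:tight} we construct graphs of mim-width at most two whose rank-width is still $\Omega(\log n)$ after any small constant fraction of the edges is deleted.

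\subsection{Related Prior Work}

\paragraph{\textsc{Max-Cut} on intersection graphs.}
\textsc{Max-Cut} is NP-hard on interval graphs \cite{ABMR23} and on permutation graphs \cite{FMOS23}. For interval graphs, Ahn, DeHaan, Kim, and Lee \cite{ADKL25} first beat the Goemans--Williamson ratio \cite{GW95}. Concurrently with \cite{DL26}, Ahmadzadeh and Alimi \cite{AA26} gave a deterministic EPTAS for \textsc{Max-Cut} and \textsc{Max-Bisection} on interval graphs, with running time $2^{\cO(\e^{-2}\log^3(2/\e))}n^2$. For those two problems on that class their algorithm is faster than ours; the contribution of Theorem~\ref{thm:interval} is that each edge may have its own constraint. They also show that \textsc{Max-Cut} has no PTAS on chordal graphs unless $\mathrm P=\mathrm{NP}$. We know of no earlier PTAS for \textsc{Max-Cut} on permutation graphs.

\paragraph{CSPs on dense graphs and graphs of bounded width.}
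Dense instances have approximation schemes based on sampling \cite{AKK99,MS08} and on weak regularity \cite{FK99}. Lampis \cite{Lam14} approximates \textsc{Max-Cut} in time $(\e^{-1}\log n)^{\cO(c)}n^{\cO(1)}$, given a clique-width expression of width $c$, by dynamic programming with rounded counters. Through the bound $c\le2^{r+1}-1$ of \cite{OS06}, this is doubly exponential in the rank-width. Theorem~\ref{thm:rank} is singly exponential and applies to every \csp.

\paragraph{Comparison with \cite{DL26}.}
The scheme of DeHaan and Lee takes time $n^{\cO(r\e^{-2})}$, which their edge-deletion theorem turns into $n^{\operatorname{poly}(1/\e)}$ on interval graphs. We remove $r$ and $\e$ from the exponent of $n$, at the price of a higher power of $1/\e$. Two of their ideas reappear here. The rank-width half of Theorem~\ref{thm:structural} rests on their lemma that few vertices are first neighbors across a cut of low rank. The prices in our dynamic program play the role of their unary rewards.

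\subsection{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation.}
Throughout, $G$ has $n$ vertices and $m\ge1$ edges. A vertex $v$ has neighborhood $N(v)$ and degree $d_v$. For $X\subseteq V$, the set $\delta(X)$ consists of the edges with exactly one endpoint in $X$. A set $U\subseteq V$ \EMPH{crosses} $X$ if it meets both $X$ and $V\setminus X$.

\paragraph{Width parameters.}
A \EMPH{branch decomposition} of $V$ is a tree of maximum degree at most three whose leaves are the elements of $V$. Removing a tree edge splits $V$ into two sets, which we call \EMPH{cuts} of the decomposition. The \EMPH{width} of a function $\kappa$ on subsets of $V$ is the minimum, over all branch decompositions, of the largest value that $\kappa$ takes on a cut.

\begin{definition}
For $X\subseteq V$, consider the bipartite graph with sides $X$ and $V\setminus X$ and edge set $\delta(X)$. Let $\rho(X)$ be the rank over $\mathbb F_2$ of its biadjacency matrix, let $\mim(X)$ be the size of its largest induced matching, and let
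\[
\harm(X):=\sum_{u\in V}\max\{1/d_v \mid uv\in\delta(X)\}.
\]
Here degrees are taken in $G$, and an empty maximum is $0$. The \EMPH{rank-width}, \EMPH{mim-width}, and \EMPH{harmonic width} of $G$ are the widths of $\rho$, $\mim$, and $\harm$, respectively.
\end{definition}

\paragraph{Random signs.}
We use two standard inequalities. Let $\xi_1,\ldots,\xi_p$ be independent uniform signs, let $\omega_1,\ldots,\omega_p\ge0$, and let $A\subseteq\mathbb R^p$ be finite and non-empty. The \EMPH{contraction inequality} \cite[Lemma~26.9]{SB14} says that for $1$-Lipschitz functions $\psi_i:\mathbb R\to\mathbb R$,
\begin{equation}\label{eq:contraction}
\E\max_{a\in A}\sum_i\xi_i\omega_i\psi_i(a_i)\le\E\max_{a\in A}\sum_i\xi_i\omega_ia_i.
\end{equation}
\EMPH{Massart's lemma} \cite[Lemma~5.2]{Mas00} implies that if $A\subseteq[-1,1]^p$ and $|A|\le2^\nu$, then
\begin{equation}\label{eq:massart}
\E\max_{a\in A}\sum_i\xi_i\omega_ia_i\le\Big(2\nu\sum_i\omega_i^2\Big)^{1/2}.
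\end{equation}

\section{Overview of Our Techniques}

The algorithm of \cite{DL26} guesses the labels of a sample at each of the $\Theta(\log n)$ levels of a recursion, and these guesses multiply to $n^{\cO(r\e^{-2})}$. For cuts of bounded mim-width the sample can itself have logarithmic size, so the same accounting gives only quasi-polynomial time. We instead sample once, before choosing any decomposition. This produces a sparse optimization problem, which we then solve by dynamic programming.

\subsection{Replacing the Objective by a Sparse One}

\paragraph{Sampling stars.}
Split the edges at each vertex into stars, according to the degree of the other endpoint rounded to a power of two, $s$. Suppose that we keep each star with probability proportional to $1/s$. Then every vertex is a leaf of a constant number of kept stars in expectation, and the expected number of kept stars crossing a cut $X$ is $\cO(\harm(X))$. The sample thus has small width in the ordinary sense, and a treewidth algorithm can decompose it. This is why we never need a decomposition of $G$. However, the sampled objective overfits. The center of a kept star carries a huge weight, and an optimizer will label it in a way that says nothing about the other vertices.

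\paragraph{Predicting labels from hints.}
To prevent this, we score each edge using the true label of one endpoint and a \emph{prediction} for the other. The predictions come from scanning the stars in a fixed order. At a few random stars we read a one-bit \emph{hint}, which moves the predictions for the leaves slightly up or down. We subtract from the objective the discrepancy between labels and predictions on every star. The result never exceeds the true value, whatever the hints are, and for good hints it is close to the true value. The proof of the latter fact is the regret analysis of online gradient descent \cite{Zin03} with randomly sampled feedback \cite{CLS05}. It is also close to the potential argument behind weak regularity \cite{FK99}.

\paragraph{Why the new objective can be sampled.}
The optimizer could still overfit through its choice of hints. A plain union bound does not rule this out, since the sampled terms have very different weights. We therefore scan the stars from heaviest to lightest. A term then depends only on hints attached to stars at least as heavy as its own. We take one union bound for each weight class, and the charges to any one hint form a geometric series.

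\subsection{Optimizing the Sparse Objective}

Each sampled term is a Lipschitz function of a long sum. Suppose that $R$ terms cross each cut. Storing their partial sums to precision $1/\operatorname{polylog}n$, in the manner of \cite{Lam14}, takes $(\log n)^{\cO(R)}$ states. For mim-width we have $R\approx\log n$, so we can afford only constant precision, and then rounding errors would pile up along the tree.

We avoid this by storing actual partial solutions, indexed by two things for each crossing term: a \emph{price}, which linearizes the term, and a coarse value of part of its sum. In the analysis we turn an optimal solution into the output by exchanges along the tree. The coarse values ensure that the history of each term divides into $\cO(K)$ epochs, over each of which its sum moves by $\cO(1/K)$. With one price per epoch, the linearization error is of second order in $1/K$ per epoch, however many exchanges the epoch contains.

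\section{A Dynamic Program for Sums}

We begin with the sparse problem to which \csp will be reduced.

\begin{definition}
A \EMPH{sum program} on $V$ has a set of \EMPH{hints} and a set of \EMPH{terms}. Each hint and each term has a \EMPH{scope}, which is a subset of $V$ of size at least two. A solution $(\sigma,b)$ consists of a labeling $\sigma:V\to[k]$ and a sign $b_g\in\{-1,1\}$ for each hint $g$.

A term $j$ with scope $U_j$ has a weight $\omega_j\ge0$, a $1$-Lipschitz function $\psi_j:\mathbb R\to\mathbb R$, and a \EMPH{summand} $a_{j,v}$ for each $v\in U_j$. The summand $a_{j,v}$ is a function of $\sigma(v)$ and of the hints whose scopes contain $v$. It comes with a bound $|a_{j,v}|\le\mu_{j,v}$, where $\sum_v\mu_{j,v}\le2$. Writing $a_j(Y):=\sum_{v\in U_j\cap Y}a_{j,v}$, the objective is
\[
F(\sigma,b):=\sum_j\omega_j\psi_j(a_j(V)).
\]
The \EMPH{load} of $X\subseteq V$ is the number of hints and terms whose scopes cross $X$. The \EMPH{congestion} of the program is the width of the load function.
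\end{definition}

\begin{theorem}\label{thm:dp}
Given a sum program of congestion $R$ and an integer $K\ge2$, one can deterministically find a solution of value at least
\[
\max F-\cO(K^{-1/2})\sum_j\omega_j .
\]
The number of arithmetic operations and function evaluations is $K^{\cO(R+1)}$ times a polynomial in $n$, $k$, and the number of hints and terms.
\end{theorem}

\subsection{The Algorithm}

\paragraph{Finding a tree.}
We use Korhonen's algorithm \cite{Kor21}, which computes a tree decomposition of width at most $2p+1$ for an $N$-vertex graph of treewidth $p$ in time $2^{\cO(p)}N$. In a rooted tree with leaf set $V$, let $V_t$ be the set of leaves below the node $t$.

\begin{lemma}\label{lem:tree}
In time $2^{\cO(R)}$ times a polynomial, we can find a rooted binary tree with leaf set $V$ in which every $V_t$ has load at most $6R$.
\end{lemma}
\begin{proof}
Let $I$ be the graph on the hints and terms in which two are adjacent if their scopes intersect. Take a branch decomposition of congestion $R$, and associate with each scope the minimal subtree containing it. A tree edge lies in at most $R$ of these subtrees. Each subtree has an edge, so a tree node lies in at most $3R$ of them. Intersecting scopes share a leaf. Hence $I$ has treewidth at most $3R-1$, and we can compute a tree decomposition of $I$ with bags of size at most $6R$.

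For $v\in V$, the hints and terms whose scopes contain $v$ form a clique of $I$, so they lie in a common bag. Attach $v$ there as a new leaf, with a copy of that bag. Root the tree and make it binary by duplicating bags. A scope that crosses $V_t$ occurs in bags both inside and outside the subtree of $t$, so it occurs in the bag of $t$. Finally, discard subtrees containing no vertex of $V$ and contract nodes with one child.
\end{proof}

Fix this tree and order its leaves from left to right, so that every $V_t$ is an interval.

\paragraph{Batches and cores.}
For each term $j$, cut $U_j$ from left to right into non-empty \EMPH{batches}, extending the current batch for as long as the sum of its bounds $\mu_{j,v}$ stays at most $1/K$. Call a batch \EMPH{light} if this sum is at most $1/K$. Every other batch is a single vertex. The bounds in two consecutive batches sum to more than $1/K$, so there are at most $4K$ batches. The \EMPH{core} of a node $t$ for the term $j$, written $\core_j(t)$, is the union of the batches contained in $V_t$.

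\paragraph{Signatures and prices.}
A \EMPH{partial solution} at $t$ labels $V_t$ and gives signs to the hints whose scopes meet $V_t$. It determines $a_{j,v}$ for all $v\in U_j\cap V_t$. Let $J_t$ be the set of terms whose scopes cross $V_t$. The \EMPH{signature} of a partial solution consists of
\begin{enumerate}
\item the signs of the hints whose scopes cross $V_t$, and
\item the integers $\lfloor K\,a_j(\core_j(t))\rfloor$ for $j\in J_t$.
\end{enumerate}
A \EMPH{price vector} $\lambda$ at $t$ assigns to each $j\in J_t$ a multiple $\lambda_j$ of $1/K$ in $[-1,1]$. The \EMPH{profit} of a partial solution under $\lambda$ is
\[
\sum_{j:\,U_j\subseteq V_t}\omega_j\psi_j(a_j(V_t))+\sum_{j\in J_t}\omega_j\lambda_j\,a_j(V_t).
\]

\paragraph{The tables.}
We process the tree bottom-up. At a leaf, all partial solutions are \EMPH{candidates}. At an internal node, the candidates are the unions of two partial solutions, one stored at each child, that agree on their common hints. For each price vector and each signature that occurs among the candidates, we store one candidate of maximum profit among those with that signature. No scope crosses $V$, so a single solution is stored at the root. We output it.

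\paragraph{Running time.}
By Lemma~\ref{lem:tree}, each node has $K^{\cO(R)}$ signatures and price vectors. A leaf has at most $k2^{6R}$ candidates, since every scope containing $v$ crosses $\{v\}$. An internal node has $K^{\cO(R)}$ candidates. This gives the time bound in Theorem~\ref{thm:dp}.

\subsection{Analysis of Loss}

\paragraph{The exchange process.}
Start from an optimal solution and visit the nodes in left-to-right post-order. At a node $t$, choose a price vector $\lambda^t$, by a rule given later. Then replace the restriction of the current solution to $t$ by the partial solution stored for $\lambda^t$ and the same signature.

This exchange alters only labels in $V_t$ and hints whose scopes lie inside $V_t$. So it changes neither the summands at vertices outside $V_t$ nor the restriction to any node $t'$ with $V_{t'}\cap V_t=\varnothing$. By induction, when we reach $t$, the restrictions to its children are stored solutions, and so the restriction to $t$ is a candidate. Therefore the exchange is well defined and does not decrease the profit under $\lambda^t$. The process ends with the output of the algorithm.

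\paragraph{Epochs.}
Fix a term $j$, and call a node $t$ \EMPH{active} if $j\in J_t$. All active nodes are proper descendants of the lowest node $t_j$ with $U_j\subseteq V_{t_j}$. We cut the sequence of active nodes, in post-order, into \EMPH{epochs}. A new epoch starts at the active node $t$ if
\begin{enumerate}
\item[(i)] $t$ is a leaf and is the first vertex of a batch, or
\item[(ii)] $\core_j(t)$ is non-empty and $t$ is the lowest node with this core.
\end{enumerate}
The first active node satisfies (i). The non-empty cores form a laminar family on at most $4K$ batches, so there are at most $8K$ of them. Hence there are at most $12K$ epochs.

\begin{lemma}\label{lem:epoch}
For any choice of prices, the values of $a_j(V)$ just before and just after an epoch differ by at most $9/K$.
\end{lemma}
\begin{proof}
Suppose that a node $t$ of the epoch has a non-empty core $C$. We claim that every node $t'$ of the epoch either has core $C$, or has an empty core and satisfies $V_{t'}\cap C=\varnothing$.

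Let $t_C$ be the lowest node with core $C$. It lies in the subtree of $t$ and is active, so by (ii) it comes no later than the first node of the epoch. If $V_{t'}$ meets $C$, then $t'$ is comparable to $t_C$ in the tree and does not precede it. Thus $V_{t'}\supseteq V_{t_C}$ and $\core_j(t')\supseteq C$. This proves the claim when $t'$ has an empty core. Now suppose that $t'$ has a non-empty core $C'$. To show $C'=C$, we may assume by symmetry that $t'$ comes no later than $t$. Then $t'$ lies between $t_C$ and $t$ in post-order, so it is in the subtree of $t$ and $C'\subseteq C$. In particular $V_{t'}$ meets $C$, which gives $C'\supseteq C$ and proves the claim.

Exchanges at nodes with core $C$ preserve $\lfloor Ka_j(C)\rfloor$, and the other exchanges during the epoch do not affect $a_j(C)$. So $a_j(C)$ changes by less than $1/K$ over the whole epoch. If all cores in the epoch are empty, set $C=\varnothing$, and the same holds.

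Now let $v\in U_j\setminus C$ lie in $V_t$ for some node $t$ of the epoch. The batch of $v$ meets $V_t$ but is not contained in it. It therefore has at least two vertices and is light. If $t$ has a non-empty core, this batch is one of the two next to $C$. If $t$ has an empty core, it is either the batch $B$ containing the last vertex of $U_j\cap V_t$ or the batch preceding $B$. That last vertex is the most recently visited leaf in $U_j$, so by (i) the batch $B$ is the same throughout the epoch. Thus all changes outside $C$ occur in four light batches, and each of these contributes at most $2/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Set $\gamma:=K^{-1/2}$ and $\tilde\psi_j(a):=\frac1{2\gamma}\int_{a-\gamma}^{a+\gamma}\psi_j$. Then $|\tilde\psi_j-\psi_j|\le\gamma$. The derivative $\tilde\psi_j'(a)=(\psi_j(a+\gamma)-\psi_j(a-\gamma))/(2\gamma)$ lies in $[-1,1]$ and is $(1/\gamma)$-Lipschitz.

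We now choose the prices. Suppose that an epoch of $j$ begins with $a_j(V)=a$. At every node $t$ of this epoch, let $\lambda^t_j$ be the multiple $\lambda$ of $1/K$ nearest to $\tilde\psi_j'(a)$. If the epoch ends with $a_j(V)=a+\Delta$, then Lemma~\ref{lem:epoch} gives
\[
\lambda\Delta\le\tilde\psi_j(a+\Delta)-\tilde\psi_j(a)+\frac{|\Delta|}K+\frac{\Delta^2}{2\gamma}\le\tilde\psi_j(a+\Delta)-\tilde\psi_j(a)+\cO(K^{-3/2}).
\]
Let $a_j^0$, $a_j^1$, and $a_j^2$ be the values of $a_j(V)$ at the start of the process, just before the visit to $t_j$, and at the end. Let $\Delta_j^t$ be the change in $a_j(V)$ caused by the exchange at $t$. Before $t_j$, only active nodes change $a_j(V)$. Summing over the epochs therefore gives
\[
\sum_{t:\,j\in J_t}\lambda_j^t\Delta_j^t\le\psi_j(a_j^1)-\psi_j(a_j^0)+\cO(K^{-1/2}).
\]
From $t_j$ onward, only nodes with $U_j\subseteq V_t$ change $a_j(V)$. Adding up the non-negative changes in profit over all exchanges, we obtain
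\[
0\le\sum_j\omega_j\Big(\psi_j(a_j^2)-\psi_j(a_j^1)+\sum_{t:\,j\in J_t}\lambda_j^t\Delta_j^t\Big)\le\sum_j\omega_j\big(\psi_j(a_j^2)-\psi_j(a_j^0)+\cO(K^{-1/2})\big).
\]
The process starts at an optimal solution and ends at the output, so this is the claimed bound.
\end{proof}

\section{An Approximation Scheme for Bounded Harmonic Width}

We now reduce \csp to a sum program of low congestion.

\begin{mainrestatement}
\mainstatement
\end{mainrestatement}

Fix $\eta\le1/2$ with $1/\eta$ an integer; it will be of order $\e/k^4$. Set $q:=\eta^{-2}$ and $\Lambda:=qk^2m$.

\subsection{The Algorithm}

\paragraph{Literals and links.}
A \EMPH{literal} is a pair $\alpha=(v,\ell)$, where $v$ is a non-isolated vertex and $\ell\in[k]$. Given a labeling $\sigma$, set $x_\alpha=1$ if $\sigma(v)=\ell$ and $x_\alpha=0$ otherwise. The \EMPH{scale} $s_\alpha=s_v$ is the power of two with $s_v\le d_v<2s_v$. Whenever $f_{uv}(\ell,\ell')=1$, we join the literals $(u,\ell)$ and $(v,\ell')$ by $q$ parallel \EMPH{links}, colored $1,\ldots,q$. There are at most $\Lambda$ links, and
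\[
q\val(\sigma)=\sum_{\text{links }\alpha\beta}x_\alpha x_\beta .
\]

\paragraph{Stars.}
For a literal $\beta$, a scale $s$, and a color $i$, the \EMPH{star} $g=(\beta,s,i)$ contains the links of color $i$ that join $\beta$ to literals of scale $s$. We ignore empty stars. The star has center $c_g:=\beta$ and scale $s_g:=s$. The other endpoints of its links form its set of \EMPH{leaves} $L_g$. Each link lies in exactly two stars, one centered at each endpoint. Since a literal of $v$ is incident to at most $qkd_v$ links, we have the following.

\begin{observation}\label{obs:stars}
We have $\sum_g|L_g|\le2\Lambda$. A literal $\alpha$ is a leaf of at most $2qks_\alpha$ stars, all of scale $s_\alpha$.
\end{observation}

The \EMPH{mass} of $g$ is $M_g:=s_g|L_g|$. Order the stars by non-increasing mass, breaking ties arbitrarily. For $\alpha\in L_g$, let $g[\alpha]$ be the other star containing the link of $g$ that ends at $\alpha$. Let $A_g$ be the set of leaves $\alpha$ for which $g$ precedes $g[\alpha]$, and let $B_g:=L_g\setminus A_g$. Then $\sum_g|A_g|=\sum_g|B_g|\le\Lambda$.

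\paragraph{Hints and predictions.}
Form a set $\cH$ of hints by including each star $g$ independently with probability $1/s_g$. Signs $b\in\{-1,1\}^{\cH}$ define \EMPH{predictions} as follows. Start with $y_\alpha=0$ for every literal and scan the stars in order. On reaching a star $g\in\cH$, replace $y_\alpha$ by the point of $[0,1]$ nearest to $y_\alpha+\eta b_g$, for each $\alpha\in A_g$. For any star $g$, let $y^g_\alpha$ be the value of $y_\alpha$ just before $g$ is reached. The \EMPH{score} and the \EMPH{discrepancy} of $g$ are
\[
S_g:=\sum_{\beta\in B_g}y^{g[\beta]}_{c_g}\,x_\beta\qquad\text{and}\qquad D_g:=\sum_{\alpha\in A_g}(x_\alpha-y^g_\alpha).
\]
Call a literal \EMPH{busy} if it is a leaf of at least $4qk$ stars of $\cH$. Our surrogate for $q\val(\sigma)$ is
\[
\Phi(\sigma,b):=\sum_{g:\ c_g\text{ not busy}}S_g-\sum_g|D_g|.
\]

\paragraph{Splitting $\Phi$ into terms.}
For a non-empty set $P$ of literals, let $\bar x(P)$ be the average of $x_\alpha$ over $\alpha\in P$. We write
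\begin{equation}\label{eq:terms}
\Phi(\sigma,b)=\sum_j|P_j|\,\psi_j\big(\bar x(P_j)+z_j(b)\big),
\end{equation}
where each star $g$ \EMPH{hosts} the following terms.
\begin{enumerate}
\item If $A_g\ne\varnothing$, then $-|D_g|$ is one term, with $P_j=A_g$, $\psi_j(a)=-|a|$, and $z_j=-|A_g|^{-1}\sum_{\alpha\in A_g}y^g_\alpha$.
\item If $c_g$ is not busy, classify each $\beta\in B_g$ by the number of stars of $\cH$ that precede $g[\beta]$ and have $c_g$ as a leaf. This partitions $B_g$ into at most $4qk$ non-empty pieces. For all $\beta$ in a piece $P$, the prediction $y^{g[\beta]}_{c_g}$ is the same function $y_P$ of $b$. With $\varphi(a):=\min\{a^2/4,1\}$, the piece contributes to $S_g$ the amount
\[
y_P\sum_{\beta\in P}x_\beta=|P|\,\varphi(\bar x(P)+y_P)-|P|\,\varphi(\bar x(P)-y_P).
\]
This gives two terms with $P_j=P$, one with $(\psi_j,z_j)=(\varphi,y_P)$ and one with $(\psi_j,z_j)=(-\varphi,-y_P)$.
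\end{enumerate}
Let $g(j)$ be the host of $j$, and write $s_j:=s_{g(j)}$. The construction has the following properties.

\begin{observation}\label{obs:terms}
Each $\psi_j$ is $1$-Lipschitz. Each $z_j$ takes values in $[-1,1]$ and depends only on hints of mass at least $M_{g(j)}$. A star hosts at most $8qk+1$ terms, and each of its leaves lies in $P_j$ for at most two of them. Finally, $\sum_j|P_j|\le3\Lambda$.
\end{observation}

\paragraph{Sampling the terms.}
For each term $j$ of \eqref{eq:terms}, perform
\[
\tau_j:=\big\lceil q|P_j|/|L_{g(j)}|\big\rceil
\]
trials, each succeeding with probability $1/s_j$. Given $\cH$, all trials are independent. Each success produces a copy of $\psi_j(\bar x(P_j)+z_j)$ with weight $\omega_j:=s_j|P_j|/\tau_j$. Let $F(\sigma,b)$ be the weighted sum of these copies, and let $\omega_{\mathrm{tot}}$ be their total weight. Then
\begin{equation}\label{eq:unbiased}
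\E[F(\sigma,b)\mid\cH]=\Phi(\sigma,b)\quad\text{for all }(\sigma,b),\qquad\text{and}\qquad\E[\omega_{\mathrm{tot}}]\le3\Lambda.
\end{equation}

\paragraph{The sum program.}
For a star $g=((u,\ell),s,i)$, give its hint, if it has one, and all copies of its terms the scope
\[
U(u,s):=\{u\}\cup\{v\in N(u)\mid s_v=s\}.
\]
This makes $F$ the objective of a sum program. Indeed, if $\alpha$ is a literal of $v$, then $x_\alpha$ depends only on $\sigma(v)$. Every prediction for $\alpha$ depends only on hints that have $\alpha$ as a leaf, and their scopes contain $v$. In a term of the first kind, each $\alpha\in P_j$ adds $(x_\alpha-y_\alpha^g)/|P_j|$ to the summand at its vertex. In a term of the second kind, each $\beta\in P_j$ adds $x_\beta/|P_j|$ to the summand at its vertex, and the summand at $u$ is $\pm y_P$. All other summands are zero. In both cases the resulting bounds $\mu_{j,v}$ sum to at most $2$.

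Our algorithm builds this program, applies Theorem~\ref{thm:dp} with $K=q$ to obtain a solution $(\hat\sigma,\hat b)$, and outputs $\hat\sigma$.

\paragraph{Running time.}
The next lemma is the only place where harmonic width is used.

\begin{lemma}\label{lem:time}
With probability at least $1-\eta$, the algorithm finishes in time $2^{\cO(k^2\eta^{-5}W)}n^{\cO(1)}$.
\end{lemma}
\begin{proof}
Fix a branch decomposition in which every cut $X$ has $\harm(X)\le W$. Up to complementation it has at most $2n$ cuts. Fix one of them. The set $U(u,s)$ crosses $X$ exactly when some edge $uv\in\delta(X)$ has $s_v=s$. Scales are powers of two and $1/s_v\le2/d_v$, so
\[
\sum_{(u,s):\ U(u,s)\text{ crosses }X}\frac1s\le4\harm(X)\le4W.
\]
At most $qk$ stars belong to a pair $(u,s)$. Each has one coin for membership in $\cH$. By Observation~\ref{obs:terms}, it also has at most $2q+8qk+1\le10qk-1$ trials, whatever $\cH$ is. The indicator $Y$ of any such coin or trial satisfies $\E[\eta^{-Y}]\le\exp(1/(\eta s))$. Let $Z$ be the load of $X$. Taking the expectation first over the trials and then over $\cH$, we get
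\[
\E[\eta^{-Z}]\le\exp\big(\eta^{-1}\cdot qk\cdot10qk\cdot4W\big)=\exp(40k^2\eta^{-5}W).
\]
Now sum over the cuts and apply Markov's inequality. With probability at least $1-\eta$, the congestion $R$ satisfies
\[
\eta^{-R}\le2n\eta^{-1}\exp(40k^2\eta^{-5}W).
\]
The size of the program, and the cost of each exact rational evaluation, are polynomial in $n$, $k$, and $q$. By Theorem~\ref{thm:dp}, the running time is $\eta^{-\cO(R+1)}(nk)^{\cO(1)}$. Since $W\ge\harm(\{v\})\ge1$ for any non-isolated $v$, the lemma follows.
\end{proof}

\subsection{Analysis of Loss}

\paragraph{Comparing $\Phi$ with the true value.}
We first show that $\Phi$ is always a lower bound, and that good hints make it nearly tight.

\begin{lemma}\label{lem:surrogate}
For all $\cH$, $\sigma$, and $b$, we have $\Phi(\sigma,b)\le q\val(\sigma)$. For each fixed labeling $\sigma^*$ there are signs $b^*$, depending only on $\sigma^*$ and $\cH$, such that
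\[
\E[\Phi(\sigma^*,b^*)]\ge q\val(\sigma^*)-3\eta\Lambda.
\]
\end{lemma}
\begin{proof}
Consider a link $\alpha\beta$ whose earlier star $g$ is centered at $\beta$. It contributes $x_\beta(x_\alpha-y_\alpha^g)$ to $x_{c_g}D_g$, and it contributes $y_\alpha^gx_\beta$ to the score of its later star. These add up to $x_\alpha x_\beta$, so
\[
q\val(\sigma)=\sum_gS_g+\sum_gx_{c_g}D_g.
\]
As $0\le S_g\le|B_g|$, it follows that
\begin{equation}\label{eq:gap}
0\le q\val(\sigma)-\Phi(\sigma,b)\le2\sum_g|D_g|+\sum_{g:\ c_g\text{ busy}}|B_g|.
\end{equation}
This proves the first statement.

Now let $x$ describe $\sigma^*$. Choose the signs during the scan, setting $b_g^*=1$ if $D_g\ge0$ and $b_g^*=-1$ otherwise. This is possible because $D_g$ depends only on earlier hints. Consider the potential
\[
\Psi:=\sum_\alpha s_\alpha(x_\alpha-y_\alpha)^2.
\]
It is non-negative, and its initial value is at most $\sum_vd_v=2m$. Moving a prediction back into $[0,1]$ brings it closer to $x_\alpha$. So if $g\in\cH$, the update at $g$ lowers $\Psi$ by at least
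\[
s_g\big(2\eta|D_g|-\eta^2|A_g|\big).
\]
The event $g\in\cH$ has probability $1/s_g$ and is independent of $D_g$. Taking expectations and summing over all stars gives $2\eta\sum_g\E|D_g|\le2m+\eta^2\Lambda$. Since $m=\eta^2\Lambda/k^2$, we get $\sum_g\E|D_g|\le\eta\Lambda$.

By Observation~\ref{obs:stars}, the number of stars of $\cH$ with a given leaf is a sum of independent indicators, with mean and variance at most $2qk$. By Chebyshev's inequality, a literal is busy with probability at most $1/(2qk)\le\eta$. The right side of \eqref{eq:gap} thus has expectation at most $3\eta\Lambda$.
\end{proof}

\paragraph{Bounding the loss from sampling.}
Next we show that no solution looks much better under $F$ than under $\Phi$.

\begin{lemma}\label{lem:uniform}
We have $\E\big[\max_{\sigma,b}\,(F(\sigma,b)-\Phi(\sigma,b))\big]\le22\eta\Lambda$.
\end{lemma}
\begin{proof}
Condition on $\cH$, and let $F'$ come from a second, independent run of the trials. By \eqref{eq:unbiased} and Jensen's inequality, $\E\max(F-\Phi)\le\E\max(F-F')$. Swapping the outcome of a trial between $F$ and $F'$ preserves their joint distribution. We may therefore multiply the contribution of each trial $i$ to $F-F'$ by an independent uniform sign $\xi_i$. Separating the two runs and applying \eqref{eq:contraction} gives
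\begin{align}
\E\max_{\sigma,b}(F-\Phi)&\le2\,\E\max_{\sigma,b}\sum_i\xi_i\omega_i\psi_i\big(\bar x(P_i)+z_i(b)\big)\notag\\
&\le2\,\E\max_\sigma\sum_i\xi_i\omega_i\bar x(P_i)+2\,\E\max_b\sum_i\xi_i\omega_iz_i(b).\label{eq:split}
\end{align}
Here $i$ ranges over the successful trials, each of which inherits the data of its term.

In the first sum of \eqref{eq:split}, the coefficient of $x_\alpha$ is $\sum_{i:\,\alpha\in P_i}\xi_is_\alpha/\tau_i$. By Observations~\ref{obs:stars} and~\ref{obs:terms}, its second moment is
\[
\sum_{j:\,\alpha\in P_j}\frac{\tau_j}{s_\alpha}\cdot\frac{s_\alpha^2}{\tau_j^2}\le4qks_\alpha^2.
\]
The maximum over $\sigma$ is at most the sum of the absolute values of the coefficients. Its expectation is therefore at most
\[
2\sqrt{qk}\sum_\alpha s_\alpha\le4km\sqrt{qk}\le4\eta\Lambda.
\]

For the second sum, put a term $j$ in class $p\ge0$ if $2^p\le M_{g(j)}<2^{p+1}$. Let $\Pi_p$ be the sum of $|P_j|$ over the terms of class $p$, and let $\nu_p$ be the number of hints of mass at least $2^p$. By Observation~\ref{obs:terms}, these $\nu_p$ hints determine $z_j$ for every $j$ in class $p$. By the choice of $\tau_j$, the expected sum of $\omega_i^2$ over the successful trials of class $p$ is
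\[
\sum_{j\text{ in class }p}\frac{s_j|P_j|^2}{\tau_j}\le\sum_{j\text{ in class }p}\frac{M_{g(j)}|P_j|}q\le\eta^2\,2^{p+1}\Pi_p.
\]
Apply \eqref{eq:massart} to each class separately, followed by the Jensen and Cauchy--Schwarz inequalities:
\[
\E\max_b\sum_i\xi_i\omega_iz_i(b)\le2\eta\sum_p\sqrt{2^p\nu_p\Pi_p}\le2\eta\Big(3\Lambda\sum_p2^p\nu_p\Big)^{1/2}.
\]
It remains to average over $\cH$. Summing a geometric series for each hint gives $\sum_p2^p\nu_p\le2\sum_{g\in\cH}M_g$, and the right side has expectation $2\sum_g|L_g|\le4\Lambda$. So the second maximum has expectation at most $2\sqrt{12}\,\eta\Lambda\le7\eta\Lambda$. Substituting both bounds into \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma^*$ be an optimal labeling and let $b^*$ be given by Lemma~\ref{lem:surrogate}. By that lemma and Theorem~\ref{thm:dp},
\[
q\val(\hat\sigma)\ge\Phi(\hat\sigma,\hat b)\ge F(\hat\sigma,\hat b)-\max(F-\Phi)\ge F(\sigma^*,b^*)-\cO(\eta)\,\omega_{\mathrm{tot}}-\max(F-\Phi).
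\]
The signs $b^*$ do not depend on the trials, so $\E[F(\sigma^*,b^*)]=\E[\Phi(\sigma^*,b^*)]$. Take expectations, use \eqref{eq:unbiased} and Lemmas~\ref{lem:surrogate} and~\ref{lem:uniform}, and divide by $q$. This gives
\begin{equation}\label{eq:final}
\E[\val(\hat\sigma)]\ge\val(\sigma^*)-\cO(\eta k^2m).
\end{equation}
If the algorithm exceeds the time bound of Lemma~\ref{lem:time}, we stop it and output an arbitrary labeling. This costs at most $\eta m$ in expectation. Since $\opt\ge m/k^2$, a suitable $\eta=\Theta(\e/k^4)$ makes the total expected loss at most $\e\opt$. For this choice, $k^2\eta^{-5}=\cO(k^{22}\e^{-5})$.
\end{proof}

\subsection{Extension to Max-Bisection}

\textsc{Max-Bisection} is \textsc{Max-Cut} with the requirement that exactly $\lfloor n/2\rfloor$ vertices receive the label $1$. A random bisection shows that its optimum is at least $m/2$. Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:mim} and~\ref{thm:rank}, holds for this problem too.

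Let $\operatorname{imb}(\sigma):=\big|\sum_v\sigma(v)-\lfloor n/2\rfloor\big|$, and subtract $4qm\operatorname{imb}(\sigma)/n$ from both $\Phi$ and $F$. In the sum program this is one extra term, with scope $V$, weight $4qm$, summands $\sigma(v)/n$, and function $a\mapsto-|a-\lfloor n/2\rfloor/n|$. The congestion grows by one and $F-\Phi$ is unchanged. Taking $\sigma^*$ to be an optimal bisection, the proof of \eqref{eq:final} now gives
\[
\E\big[\val(\hat\sigma)-4m\operatorname{imb}(\hat\sigma)/n\big]\ge\val(\sigma^*)-\cO(\eta m).
\]
If $\hat\sigma$ is not a bisection, its overfull side has at least $n/2$ vertices and hence average degree at most $4m/n$. Moving the $\operatorname{imb}(\hat\sigma)$ vertices of least degree out of that side produces a bisection and loses at most $4m\operatorname{imb}(\hat\sigma)/n$ edges.

\section{Rank-Width and Mim-Width Bound Harmonic Width}

It remains to compare the three width parameters.

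\begin{structuralrestatement}
\structuralstatement
\end{structuralrestatement}

\subsection{Bounding the Cost of a Cut}

For $X\subseteq V$, define the one-sided cost
\[
\harm^+(X):=\sum_{u\notin X}\max\{1/d_v\mid v\in N(u)\cap X\}.
\]
Then $\harm(X)=\harm^+(X)+\harm^+(V\setminus X)$. Both $\rho$ and $\mim$ are invariant under complementing $X$, so Theorem~\ref{thm:structural} follows from the next two lemmas. The first uses the sampling lemma of \cite{DL26} with one sample per vertex.

\begin{lemma}
We have $\harm^+(X)\le\rho(X)$.
\end{lemma}
\begin{proof}
Order $V\setminus X$ uniformly at random. Let each vertex of $X$ mark its first neighbor in $V\setminus X$, if it has one. A vertex $u$ is marked by a given neighbor $v\in X$ with probability at least $1/d_v$. So the expected number of marked vertices is at least $\harm^+(X)$.

Let $u_1,\ldots,u_p$ be the marked vertices in order, and let $v_i$ be a vertex that marked $u_i$. Then $v_i$ is adjacent to $u_i$ and to none of $u_1,\ldots,u_{i-1}$. These rows and columns form a triangular submatrix with ones on the diagonal, so $p\le\rho(X)$.
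\end{proof}

The second lemma uses the observation of Belmonte and Vatshelle \cite{BV13} that any union of neighborhoods across a cut is already the union of $\mim(X)$ of them.

\begin{lemma}
We have $\harm^+(X)\le(1+\ln n)\mim(X)$.
\end{lemma}
\begin{proof}
Let $Y_d$ be the set of vertices outside $X$ that have a neighbor in $X$ of degree at most $d$. Among the vertices of $X$ of degree at most $d$, take an inclusion-minimal set whose neighborhoods cover $Y_d$. Each member has a neighbor in $Y_d$ that is adjacent to no other member. These pairs form an induced matching in the bipartite graph of the cut. So the set has at most $\mim(X)$ members, and $|Y_d|\le d\mim(X)$. Summation by parts now gives
\[
\harm^+(X)=\sum_{d=1}^n\frac{|Y_d|-|Y_{d-1}|}d=\frac{|Y_n|}n+\sum_{d=1}^{n-1}\frac{|Y_d|}{d(d+1)}\le\mim(X)\sum_{d=1}^n\frac1d.\qedhere
\]
\end{proof}

\subsection{Deleting Edges Does Not Remove the Logarithm}\label{sec:tight}

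Our last result shows that the logarithmic factor in Theorem~\ref{thm:structural} is necessary. It also shows that the edge-deletion theorems of \cite{DL26,AA26} do not extend from interval graphs to bounded mim-width.

\begin{theorem}
There are a constant $c>0$ and infinitely many graphs of mim-width at most $2$ in which every spanning subgraph with at least $(1-c)m$ edges has harmonic width, and hence rank-width, $\Omega(\log n)$.
\end{theorem}
\begin{proof}
Let $H$ be a $3$-regular expander on $\{1,\ldots,N\}$, so that $|\delta_H(S)|\ge\gamma|S|(N-|S|)/N$ for all $S$ and an absolute constant $\gamma>0$. Such graphs exist for infinitely many $N$ \cite{HLW06}. Set $L:=4^N$, and create disjoint vertex sets $Z_1,\ldots,Z_N$ with $|Z_i|=2^i$.

For each edge $ij$ of $H$ with $i<j$, create $L/2^{i+j}$ gadgets. A gadget consists of new sets $P$ and $Q$ with $|P|=2^j$ and $|Q|=2^i$. Join $P$ completely to $Q\cup Z_1\cup\cdots\cup Z_i$, and join $Q$ completely to $Z_1\cup\cdots\cup Z_j$. Vertices of $P$ then have degree at most $3\cdot2^i$, and vertices of $Q$ have degree at most $3\cdot2^j$. A gadget accounts for at most $5\cdot2^{i+j}$ edges. So the resulting graph $G$ has $m\le8LN$ and $\log n=\cO(N)$.

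List the gadgets one after another, each with $P$ before $Q$, and then list $Z:=\bigcup_iZ_i$. Consider the cut given by a prefix of this order. The gadget vertices have nested neighborhoods in $Z$, so an induced matching across the cut has at most one edge incident to $Z$. The remaining edges of the cut form a complete bipartite graph inside one gadget. Hence the caterpillar decomposition along this order shows that $G$ has mim-width at most $2$.

Set $c:=\gamma/144$. Let $G'$ be obtained by deleting at most $cm$ edges, and take any branch decomposition. Give each vertex of $Z_i$ weight $2^{-i}$ and each gadget vertex weight $0$. The total weight is $N$, and some cut $X$ of the decomposition has weight between $N/3$ and $2N/3$. Choose $z_i\in Z_i$ uniformly and independently, and let $S:=\{i\mid z_i\in X\}$. The mean of $|S|$ is the weight of $X$ and its variance is at most $N/4$. Therefore
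\[
\E|\delta_H(S)|\ge\frac\gamma N\Big(\frac{2N^2}9-\frac N4\Big)\ge\frac{\gamma N}9.
\]
For each edge $ij$ of $H$, join $z_i$ to $z_j$ by a path through a uniform vertex of $P$ and a uniform vertex of $Q$, in a uniformly chosen gadget for $ij$. Each of the three edges of this path is uniform in a set of $L$ edges. These sets are pairwise disjoint, and we call their members \emph{path edges}. If $ij\in\delta_H(S)$, then the path has an edge in $\delta(X)$. So at least $\gamma LN/9$ path edges lie in $\delta(X)$, and at least $\gamma LN/18$ of these survive in $G'$.

Charge each such surviving edge to its endpoint in $Z$ if it has one, and otherwise to its endpoint in $Q$. A vertex of $Z_i$ is charged at most $3L/2^i$ times. A vertex of $Q$, in a gadget for $ij$, is charged at most $2^j\le L/2^i$ times. In either case, a charged vertex has a neighbor in $G'$ across the cut of degree at most $3\cdot2^i$. Its contribution to $\harm(X)$ in $G'$ is thus at least its number of charges divided by $9L$. It follows that $\harm(X)\ge\gamma N/162=\Omega(\log n)$ in $G'$. Theorem~\ref{thm:structural} gives the bound on rank-width.
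\end{proof}

We leave open whether \csp has an EPTAS on graphs of bounded mim-width, and whether Theorem~\ref{thm:main} can be derandomized.

\section{AI Disclosure}
The results, proofs, and text of this paper were produced by an AI system, starting from the paper of DeHaan and Lee \cite{DL26}. They have not been independently refereed or formally verified.

\begin{thebibliography}{ABMR23}

\bibitem[AA26]{AA26}
H.~Ahmadzadeh and M.~Alimi.
An EPTAS for Max-Cut on interval graphs.
arXiv:2611.16076, 2026.

\bibitem[ABMR23]{ABMR23}
R.~Adhikary, K.~Bose, S.~Mukherjee, and B.~Roy.
Complexity of maximum cut on interval graphs.
\emph{Discrete \& Computational Geometry}, 70, 2023.

\bibitem[ADKL25]{ADKL25}
J.~Ahn, I.~DeHaan, E.~J.~Kim, and E.~Lee.
Approximating maximum cut on interval graphs and split graphs beyond Goemans--Williamson.
In \emph{APPROX/RANDOM}, 2025.

\bibitem[AKK99]{AKK99}
S.~Arora, D.~Karger, and M.~Karpinski.
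Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{Journal of Computer and System Sciences}, 58, 1999.

\bibitem[BBD25]{BBD25}
B.~Bergougnoux, \'E.~Bonnet, and J.~Duron.
Mim-width is paraNP-complete.
In \emph{ICALP}, 2025.

\bibitem[BC26]{BC26}
\'E.~Bonnet and Y.~Chang.
Graphs of twin-width at most 2 have bounded mim-width.
arXiv:2611.39623, 2026.

\bibitem[BV13]{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoretical Computer Science}, 511, 2013.

\bibitem[CLS05]{CLS05}
N.~Cesa-Bianchi, G.~Lugosi, and G.~Stoltz.
Minimizing regret with label efficient prediction.
\emph{IEEE Transactions on Information Theory}, 51, 2005.

\bibitem[DL26]{DL26}
I.~DeHaan and E.~Lee.
A PTAS for constraint satisfaction problems on interval graphs and bounded rank-width graphs.
arXiv:2611.16966, 2026.

\bibitem[FK99]{FK99}
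A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19, 1999.

\bibitem[FMOS23]{FMOS23}
C.~M.~H. de~Figueiredo, A.~A. de~Melo, F.~S.~Oliveira, and A.~Silva.
MaxCut on permutation graphs is NP-complete.
\emph{Journal of Graph Theory}, 104, 2023.

\bibitem[GW95]{GW95}
M.~X.~Goemans and D.~P.~Williamson.
Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\emph{Journal of the ACM}, 42, 1995.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bulletin of the American Mathematical Society}, 43, 2006.

\bibitem[JKST19]{JKST19}
L.~Jaffke, O.~Kwon, T.~J.~F.~Str{\o}mme, and J.~A.~Telle.
Mim-width III. Graph powers and generalized distance domination problems.
\emph{Theoretical Computer Science}, 796, 2019.

\bibitem[Kor21]{Kor21}
T.~Korhonen.
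A single-exponential time 2-approximation algorithm for treewidth.
In \emph{FOCS}, 2021.

\bibitem[Lam14]{Lam14}
M.~Lampis.
Parameterized approximation schemes using graph widths.
In \emph{ICALP}, 2014. arXiv:1311.2466.

\bibitem[Mas00]{Mas00}
P.~Massart.
Some applications of concentration inequalities to statistics.
\emph{Annales de la Facult\'e des Sciences de Toulouse}, 9, 2000.

\bibitem[MS08]{MS08}
C.~Mathieu and W.~Schudy.
Yet another algorithm for dense max cut: go greedy.
In \emph{SODA}, 2008.

\bibitem[OS06]{OS06}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{Journal of Combinatorial Theory, Series B}, 96, 2006.

\bibitem[SB14]{SB14}
S.~Shalev-Shwartz and S.~Ben-David.
\emph{Understanding Machine Learning: From Theory to Algorithms}.
Cambridge University Press, 2014.

\bibitem[Vat12]{Vat12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}.
PhD thesis, University of Bergen, 2012.

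\bibitem[Zin03]{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{ICML}, 2003.

\end{thebibliography}

\end{document}
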